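\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{THEOREM}
\newtheorem{Lemma}{LEMMA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bosons on a line with a weak three-body attraction]{Weak three-body attraction binds $N$ bosons on a line\\ with an energy exponential in $N^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the prediction of Sekino and Nishida that the binding energy of $N$ one-dimensional bosons with a weak three-body attraction is a universal multiple of that of three bosons, which grows like $\exp(8N^2/\sqrt3\pi)$. We also determine the next term in the exponent. It is linear in $N$, and its coefficient is an explicit integral.
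\end{abstract}

\maketitle

Three particles on a line have two relative coordinates. A force that acts only when all three are close is therefore described by a Schr\"odinger operator in the plane, and if it is attractive it binds, however weak it is \cite{Si}. For more than three particles there is no such reduction. The formal zero-range Hamiltonian contains no length, so mean-field theory fixes neither the size nor the energy of a bound cluster. Both are set by a logarithmic renormalization of the coupling. On this basis Sekino and Nishida \cite{SN} predicted that the $N$-body binding energy is a universal multiple of the three-body one, and that this multiple grows like $\exp(8N^2/\sqrt3\pi)$.

We prove this prediction and go one order beyond it. The correction is the zero-point energy of the fluctuations around the soliton of the quintic Schr\"odinger equation. The corresponding fourth-order differential equation turns out to be hypergeometric, which allows us to compute the correction exactly.

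Let $v\geq0$ be a bounded, symmetric and translation-invariant function on $\R^3$. We assume that it has compact support in the relative coordinates, and normalize it by $\int v(z_1,z_2,0)\,dz_1dz_2=1$. For $g>0$ and $N\geq3$ let
$$
H_N=-\sum_{i=1}^N\partial_i^2-g\sum_{1\leq i<j<k\leq N}v(x_i,x_j,x_k),
$$
acting on the symmetric functions in $L^2(\R^N)$. Its binding energy is $B_N=-\inf\operatorname{spec}H_N>0$. Define
\begin{equation}\label{theta}
\vartheta=\frac4\pi\int_0^\infty\Big(\cosh s-\cosh 2s\,\ln G\big(\tfrac12\cosh s\big)\Big)ds,\qquad G(z)=\frac{\Gamma(z)\Gamma(z+1)}{\Gamma(z+\frac12)^2}.
\end{equation}
The integral converges because $\ln G(z)=(4z)^{-1}+O(|z|^{-3})$. Numerical quadrature gives $\vartheta\approx1.194$.

\begin{Theorem}\label{thm}
{\rm(i)} For every $N\geq4$, the ratio $B_N/B_3$ has a finite limit as $g\to0$. This limit does not depend on $v$.

{\rm(ii)} Fix $\vartheta'>\vartheta$. As $N\to\infty$,
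\begin{equation}\label{main}
\ln\frac{B_N}{B_3}=\frac{8}{\sqrt3\,\pi}\big(N^2+\vartheta N\big)+o(N),
\end{equation}
uniformly for $0<g\leq\frac{3\pi^2}{2}(N^2+\vartheta'N)^{-1}$. In particular, \eqref{main} holds for the limits in {\rm(i)}.
\end{Theorem}

The range of couplings in (ii) is optimal. Indeed, $\ln B_3=-4\sqrt3\pi/g+O(1)$, so for $\vartheta'<\vartheta$ the formula would make $B_N$ exponentially large, whereas $B_N\leq gN^3\|v\|_\infty$. The theorem also gives $\ln(B_N/B_{N-1})=16N/\sqrt3\pi+o(N)$. A large cluster thus lies far below every threshold for break-up.

The rigorous work closest to ours concerns pair interactions in the plane. There Hammer and Son \cite{HS} predicted that the binding energy grows exponentially in $N$. Frank and Seiringer \cite{FS} have recently proved this, with the predicted rate, and have also treated the weak coupling limit; see \cite{LW} for related bounds. The Bogoliubov correction in the plane was derived formally, and evaluated numerically, by Petrov \cite{P}. For three-body attraction on the line, Nguyen and Ricaud \cite{NR} derived the quintic Schr\"odinger functional for trapped bosons when the range of the potential shrinks like a power of $N$. In our problem the range is exponentially small compared with the cluster, and the mean-field energy cancels. We know of no earlier proof of either term in \eqref{main}, and of no earlier computation of $\vartheta$.

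The lower bound on $B_N$ uses the idea by which Seiringer \cite{S} showed that a negative scattering length leads to binding. One multiplies a smooth many-body state by a single correlation factor, which depends only on the closest pair. We use the smallest triple instead, and we replace the product state of \cite{S} by a state containing Bogoliubov excitations. This costs only $O(\ln N)$ in the exponent.

For the upper bound, a Birman--Schwinger argument in the spirit of \cite{DFT} removes the potential. We then condition on a small fraction of the particles, which fixes the position and the size of the cluster. This step builds on the subsystem inequalities of Hall and Post \cite{HP}, on the division of the particles into groups in \cite{LL}, and on the proof of de Finetti theorems by measurement in \cite{BH}. The expansion around the condensate follows \cite{LNSS}. Our bounds do not give the size of the remainder in \eqref{main}, and the prefactor of $B_N$ remains open.

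The proof occupies the rest of the paper and has six steps. We write $p=-i\partial$, $c_0=(4\sqrt3\pi)^{-1}$ and
$$
T=\sum_ip_i^2,\qquad W=\sum_{i<j<k}\delta(x_i-x_k)\delta(x_j-x_k),
$$
where $W$ is understood as a quadratic form. All wave functions are symmetric. The letters $C$ and $c$ denote positive constants that depend at most on $v$ and on the parameters indicated by subscripts.

\step{Step 1: The soliton and its Bogoliubov Hamiltonian.}
The function $u(x)=(\pi\cosh x)^{-1/2}$ satisfies
$$
\|u\|=1,\qquad\|u'\|^2=\tfrac18,\qquad\int u^6=\frac1{2\pi^2},\qquad-u''+\tfrac14u=\tfrac{3\pi^2}{4}u^5 .
$$
Up to symmetries it is the only optimizer in Nagy's inequality \cite{N}
\begin{equation}\label{nagy}
\int|f|^6\leq\frac4{\pi^2}\|f\|^4\|f'\|^2 .
\end{equation}
We use the following consequence of concentration-compactness \cite{Li}. If $f_j\geq0$, $\|f_j\|=1$, $\|f_j'\|^2\leq\frac18$ and $\int f_j^6\to(2\pi^2)^{-1}$, then suitable translates of $f_j$ converge to $u$ in $H^1(\R)$.

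Let
$$
D=p^2+\tfrac14-\tfrac94\sech^2x,\qquad U=-\tfrac32\sech^2x,\qquad L_\pm=D\pm U,
$$
and let $S=u\,\partial\,u^{-1}=\partial+\frac12\tanh x$. Then
\begin{equation}\label{darboux}
L_-=S^*S,\qquad SL_+S^*=S^{*2}S^2 .
\end{equation}
The second identity is a case of the conjugation formula in \cite{CGNT}. Both of its sides equal
$$
\partial^4-\partial\big(\tfrac12-\tfrac52\sech^2x\big)\partial+\tfrac1{16}+\tfrac{11}8\sech^2x-\tfrac{35}{16}\sech^4x .
$$
Since $u$ is the ground state of $L_-$ and the essential spectrum starts at $\frac14$, we have $L_-\geq c(1+p^2)$ on $u^\perp$. Every $f\in H^1\cap u^\perp$ can be written as $S^*\tilde f$ with $\tilde f=SL_-^{-1}f$, and then $\langle f,L_+f\rangle=\|S^2\tilde f\|^2$. Hence $L_+\geq0$ on $u^\perp$. Its null space there is spanned by $S^*u$ and $S^*(xu)$, that is, by $u'$ and $u+2xu'$. In particular $D\geq c(1+p^2)$ on $u^\perp$.

On the Fock space over $u^\perp$, with annihilation operators $a(x)$ and number operator $\cN$, consider the form
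$$
\HH=d\Gamma(D)+\frac12\int U(x)\big(a(x)^2+a^*(x)^2\big)dx .
$$
For an $m$-particle vector $\phi_m$, the inequality $\|f\|_\infty^2\leq\|f\|\|f'\|$ gives
\begin{equation}\label{pair}
\int\|a(x)^2\phi_m\|^2dx\leq Cm\langle\phi_m,d\Gamma(1+p^2)\phi_m\rangle .
\end{equation}
Thus $\pm\HH\leq C(d\Gamma(1+p^2)+1)$. Let $e_B$ be the infimum of $\HH$, and put $\beta=-8e_B\geq0$.

If $D_1$ and $U_1$ are real operators on $u^\perp$ with $\pm U_1\leq D_1$ and $D_1\geq c$, the associated quadratic Hamiltonian is at least $-\frac12\tr U_1D_1^{-1}U_1$ (compare \cite{NNS}). To see this, expand
$$
\sum_j\big\|\big(a(D_1^{1/2}e_j)+a^*(U_1D_1^{-1/2}e_j)\big)\phi\big\|^2\geq0
$$
for a real orthonormal basis $e_j$, and use $U_1D_1^{-1}U_1\leq D_1$. As $U(1+p^2)^{-1/2}$ is Hilbert--Schmidt, $e_B$ is finite. The following lemma is proved in Step 6.

\begin{Lemma}\label{lem:value}
We have $\beta=3+\vartheta$.
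\end{Lemma}

To control the two null vectors of $L_+$, we introduce $f_1^0=\tanh x$ and $f_2^0=\sech x-2/\pi$. Then $\int f_j^0u^2=0$. The matrix of inner products of $f_1^0u$, $f_2^0u$ with $u'$, $u+2xu'$ is diagonal by parity. Its entries $-\frac12\int(f_1^0)'u^2$ and $-\int x(f_2^0)'u^2$ are non-zero. With $Z=\sum_j|f_j^0u\rangle\langle f_j^0u|$, it follows that $L_++4\delta^2Z\geq c_\delta(1+p^2)$ on $u^\perp$ for every $\delta>0$.

Put $Q_j=a(f_j^0u)+a^*(f_j^0u)$. Adding $\delta^2(Q_1^2+Q_2^2)$ to $\HH$ adds $2\delta^2Z$ to both $D$ and $U$, and a positive constant to the energy. After subtracting a small multiple of $1+p^2$ from $D$, the trace bound above still applies. Therefore
\begin{equation}\label{coercive}
\HH+\delta^2(Q_1^2+Q_2^2)\geq c_\delta\,d\Gamma(1+p^2)-C_\delta .
\end{equation}

\step{Step 2: Estimates on the contact interaction.}
The form $W$ is not bounded by $T+1$, but it fails to be so only logarithmically. For $0<\eta\leq1$ let
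$$
\varepsilon(p)=1+p^2+\eta^2p^4,\qquad\Lambda=1+|\ln\eta| .
$$
For a function $\Psi$ of $n\geq3$ variables and $y\in\R^3$, define
$$
(\tau_y\Psi)(x,x_4,\dots,x_n)=\Psi(x+y_1,x+y_2,x+y_3,x_4,\dots,x_n).
$$
Let $\st(\Psi)=\langle\Psi,\varepsilon(p_1)\Psi\rangle$ and $\sw(\Psi)=\|\tau_0\Psi\|^2$, so that $\langle\Psi,W\Psi\rangle=\binom n3\sw(\Psi)$.

\begin{Lemma}\label{lem:trace}
We have $\sw(\Psi)\leq C(1+\Lambda/n)\,\st(\Psi)$. Moreover, let $\cG\subset\{4,\dots,n\}$ have $q\geq1$ elements, and put $\Sigma=\sum_{j\in\cG}\varepsilon(p_j)$ and $r=\Sigma^{-1/2}$. Then, for $y\in[-1,1]^3$,
$$
\|(\tau_0-\tau_{ry})\Psi\|^2\leq C\Lambda q^{-1}\,\st(\Psi).
$$
Here $r$ acts as a function of the momenta of the particles in $\cG$.
\end{Lemma}

\begin{proof}
Write $\varepsilon_j=\varepsilon(k_j)$, and let $\E$ denote integration against $|\hat\Psi|^2$. The Fourier transform of $\tau_y\Psi$ is
$$
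\frac1{2\pi}\int e^{i(y_1k_1+y_2k_2+y_3k_3)}\hat\Psi\,dk_2dk_3,
$$
where $k_1+k_2+k_3$ is held fixed. By symmetry and the triangle inequality, we may restrict the integral to the region where $|k_1|\geq|k_2|,|k_3|$. We divide this region into two parts.

Where $\max(\varepsilon_2,\varepsilon_3)>\Sigma$, we apply the Schwarz inequality with the weight $\varepsilon_2+\varepsilon_3\leq2\varepsilon_1$, whose inverse has integral at most $C\Lambda$. Among $q+1$ positive numbers at most one exceeds the sum of the others. By symmetry of $\Psi$, this part therefore contributes at most
$$
C\Lambda\,\E\big[\varepsilon_11_{\varepsilon_2>\Sigma}\big]\leq C\Lambda q^{-1}\st(\Psi)
$$
to either of the two quantities in the lemma.

Where $\varepsilon_2,\varepsilon_3\leq\Sigma$, we use the weight $(\varepsilon_2+s)(\varepsilon_3+s)/s$ with $s=\Sigma/q$. Its inverse has integral at most $\pi^2$. With $\Sigma'=\Sigma+\varepsilon_2+\varepsilon_3\leq3\Sigma$, the weight is at most $sX$, where
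$$
X=(1+3q\varepsilon_2/\Sigma')(1+3q\varepsilon_3/\Sigma').
$$
The average of $X$ over the permutations of $\cG\cup\{2,3\}$ is at most $16$. This part thus contributes at most $C\,\E[X\Sigma'/q]\leq C\st(\Psi)$ to $\sw(\Psi)$. For the difference $\tau_0-\tau_{ry}$ there is the additional factor $|1-e^{ir(y_1k_1+y_2k_2+y_3k_3)}|^2\leq9\varepsilon_1/\Sigma$, and we obtain $C\,\E[X\varepsilon_1/q]\leq C\st(\Psi)/q$.

This proves the second claim, and the first follows with $q=n-3$. For $n=3$ the first weight alone suffices.
\end{proof}

As in \cite{LNSS}, we identify an $n$-particle function $\Psi=\sum_mu^{\otimes(n-m)}\otimes_s\phi_m$ with the vector $(\phi_m)$ in the Fock space over $u^\perp$. Then $\cN$ counts the particles outside $u$. Let $\KK=d\Gamma(\varepsilon(p))$ on that Fock space, and for $\sigma\in\R$ put
$$
g_\sigma=\frac{3\pi^2}{2(n-1)(n-2)}\Big(1-\frac\sigma n\Big).
$$

\begin{Lemma}\label{lem:exp}
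If $\Psi=1_{\cN\leq M}\Psi$ and $M+\Lambda\leq n$, then
$$
\big|\langle\Psi,(T-g_\sigma W-\tfrac\sigma8-\HH)\Psi\rangle\big|\leq C_\sigma\sqrt{\frac{M+\Lambda}{n}}\,\langle\Psi,(\KK+1)\Psi\rangle .
$$
\end{Lemma}

\begin{proof}
Let $b$ annihilate a particle in $u$, so that $b^*b=n-\cN$. Then
$$
T=\tfrac18b^*b+\tfrac{3\pi^2}4\big(b^*a(u^5)+\text{h.c.}\big)+d\Gamma(p^2),\qquad W=\sum_{i,j=0}^3A_i^*A_j .
$$
Here $A_j$ maps $\Psi$ to the function $x\mapsto6^{-1/2}\binom3j(u(x)b)^{3-j}a(x)^j\Psi$. It lowers $\cN$ by exactly $j$. For $\Psi_m=1_{\cN=m}\Psi$ we have $\|A_0\Psi_m\|\leq Cn^{3/2}\|\Psi_m\|$. By \eqref{pair} and Lemma~\ref{lem:trace}, the norms of $A_1\Psi_m$, $A_2\Psi_m$ and $A_3\Psi_m$ are at most $C\|\KK^{1/2}\Psi_m\|$ times
$$
n,\qquad\sqrt{nm},\qquad\sqrt{m(m+\Lambda)},
$$
respectively. Since $\cN\leq\KK$ and $|g_\sigma|\leq C_\sigma n^{-2}$, all terms with $i+j\geq3$ are within the stated error. For $A_0^*A_3$ this uses $\sqrt m\,\|\Psi_{m-3}\|\leq C\|(\KK+1)^{1/2}\Psi_{m-3}\|$.

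Among the other terms, we have
$$
\tfrac18b^*b-g_\sigma A_0^*A_0=\tfrac18b^*b-\frac{g_\sigma}{12\pi^2}b^{*3}b^3=\frac\sigma8+\frac\cN4+O\Big(\frac{(\cN+1)^2}{n}\Big).
$$
The term $g_\sigma A_0^*A_1=\frac12g_\sigma b^{*3}b^2a(u^5)$ cancels the linear term of $T$, up to a relative error $O((\cN+1)/n)$. What remains of it is bounded by $C_\sigma n^{-1/2}(\cN+1)^{3/2}$. Finally, up to the same relative error, $g_\sigma A_1^*A_1$ equals $d\Gamma(\frac94\sech^2x)$ and $g_\sigma A_0^*A_2$ equals $-\frac12\int U(x)a(x)^2dx$. Both are bounded by $C(\KK+1)$ as forms. Collecting terms gives the claim.
\end{proof}

\step{Step 3: The trial function.}
For a triple $I$ of particles, let $r_I^2=\frac13\sum_{i<j\in I}(x_i-x_j)^2$. Thus $r_I$ is the distance to the subspace where the three particles coincide, and $|\nabla r_I|=1$. In the coordinates $z=(x_1-x_3,x_2-x_3)$, the measure $dz$ becomes $r\,dr/(2c_0)$ on functions of $r=r_{\{1,2,3\}}$. A change of the unit of length affects neither $g$ nor $B_N/B_3$, so we may assume that $v$ vanishes for $r>1$.

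Fix $\delta>0$. Choose a normalized vector with finitely many particles, built from finitely many Schwartz functions in $u^\perp$, on which $\HH$ is at most $e_B+\delta$. Let $\Psi$ be the corresponding $N$-particle function, and let $\sigma=\beta-16\delta$. Lemma~\ref{lem:exp} with $\eta=1$ and $n=N$ gives
\begin{equation}\label{soft}
\langle\Psi,(T-g_\sigma W)\Psi\rangle\leq-\delta+o(1).
\end{equation}
Note that
\begin{equation}\label{gs}
\frac1{g_\sigma}=\frac2{3\pi^2}\big(N^2+(\vartheta-16\delta)N\big)+O(1),
\end{equation}
by Lemma~\ref{lem:value}. Hence $g\leq g_\sigma$ for large $N$. Put $R=N^{-4}$, and define $\epsilon\leq R$ by
$$
\frac1g=\frac1{g_\sigma}+2c_0\ln\frac R\epsilon .
$$
By scaling, $H_N$ is unitarily equivalent to $\epsilon^2H$, where $H$ is the same operator with $v$ replaced by $v_\epsilon=\epsilon^{-2}v(\cdot/\epsilon)$.

Following \cite{S}, we use the trial function $F\Psi$, where
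$$
F=\varphi\Big(\min_Ir_I\Big),\qquad\varphi(r)=1+2c_0g_\sigma\Big[\ln\frac{R}{\max(r,\epsilon)}\Big]_+ .
$$
The function $\varphi$ is non-increasing. It equals $g_\sigma/g$ for $r\leq\epsilon$ and $1$ for $r\geq R$. Therefore, almost everywhere,
$$
F\geq\varphi(r_I),\qquad|\nabla F|^2\leq\sum_I\varphi'(r_I)^2,\qquad0\leq F^2-1\leq\sum_I\big(\varphi(r_I)^2-1\big).
$$
Since $v\geq0$, an integration by parts gives
\begin{equation}\label{ibp}
\langle F\Psi,HF\Psi\rangle\leq\binom N3\int h(z)\,\|\tau_{(z_1,z_2,0)}\Psi\|^2dz+\re\langle\Psi,F^2T\Psi\rangle ,
\end{equation}
where $h=\varphi'(r)^2-gv_\epsilon\varphi(r)^2$. The choice of $\epsilon$ makes
$$
\int h\,dz=2c_0g_\sigma^2\ln\frac R\epsilon-\frac{g_\sigma^2}g=-g_\sigma .
$$
Also $\int r|h|\,dz\leq CR$ and $\int(\varphi^2-1)\,dz\leq CR^2$, uniformly in $g$. For the first of these bounds, note that $\epsilon g_\sigma/g=\epsilon(1+2c_0g_\sigma\ln(R/\epsilon))\leq CR$.

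Both $\Psi$ and $T\Psi$ lie in $\mathcal V^{\otimes N}$, where $\mathcal V$ is a finite-dimensional space of Schwartz functions that does not depend on $N$. Moreover $\|T\Psi\|\leq C_\delta N$. For $\Phi\in\mathcal V^{\otimes N}$, the function $z\mapsto\|\tau_{(z_1,z_2,0)}\Phi\|^2$ and its gradient are bounded by $C_\delta\|\Phi\|^2$. It follows that $\|F\Psi\|=1+o(1)$, and that the right side of \eqref{ibp} is at most
$$
\langle\Psi,(T-g_\sigma W)\Psi\rangle+C_\delta(N^3R+N^4R^2).
$$
By \eqref{soft}, $B_N\geq\epsilon^2\delta/2$ for large $N$. In other words,
\begin{equation}\label{lower}
c_0\ln B_N\geq-\frac1g+\frac1{g_\sigma}-C_\delta\ln N .
\end{equation}

\step{Step 4: Removal of the potential.}
For $\lambda>0$ let $\sfb(\lambda)$ be the norm of $\sqrt v(-\Delta+\lambda)^{-1}\sqrt v$, acting on the plane of the relative motion of three particles. In Euclidean coordinates $y$ on this plane, $\int v\,dy=1/\sqrt3$, and the resolvent has the kernel $(2\pi)^{-1}K_0(\sqrt\lambda|y-y'|)$. As $\lambda\to0$, the operator is therefore $c_0\ln(1/\lambda)$ times the projection onto $\sqrt v$, plus an operator that converges in norm. Hence
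\begin{equation}\label{b}
\sfb(\lambda)=c_0\ln(1/\lambda)+C_v+o(1),
\end{equation}
and the expectation in the normalized vector proportional to $\sqrt v$ has the same expansion. By the Birman--Schwinger principle $\sfb(B_3)=1/g$. Thus
\begin{equation}\label{B3}
c_0\ln B_3=-1/g+O(1).
\end{equation}

We now work in momentum space, where $T=\sum k_j^2$. Consider functions $\xi(P,k_4,\dots,k_N)\geq0$ that are symmetric in the last $N-3$ variables, and let $E=P^2/3+\sum_{j\geq4}k_j^2$. For a triple $I$, let $\xi_I$ and $E_I$ denote their values at $P=\sum_{i\in I}k_i$ and the momenta outside $I$. Note that $E_I\leq T$. With $I=\{1,2,3\}$ and $\lambda\geq0$, define
$$
\cO_\lambda(\xi)=\frac1{4\pi^2}\sum_{J\neq I}\int_{\R^N}\frac{\xi_I\xi_J}{T+\lambda}\,dk,\qquad\Omega_N=\sup_{\|\xi\|=1}\cO_0(\xi).
$$
The form $\cO_0$ is invariant under unitary dilations of $\xi$.

\begin{Lemma}\label{lem:schur}
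Let $\Theta_{IJ}=(T/E_I)^{1/10}(T/E_J)^{1/10}\geq1$. Then
$$
\sum_{J\neq I}\int\Theta_{IJ}\frac{\xi_I\xi_J}T\,dk\leq CN^{9/4}\|\xi\|^2 .
$$
\end{Lemma}

\begin{proof}
By the Schwarz inequality and symmetry, the left side is at most
$$
\sum_{J\neq I}\int\xi_I^2\,\frac{(T/E_I)^{1/5}}{T}\prod_{j\in J\setminus I}|k_j|^{1/2}\prod_{j\in I\setminus J}|k_j|^{-1/2}\,dk .
$$
Fix the arguments of $\xi_I$, and let $m=|I\setminus J|\in\{1,2,3\}$. Young's inequality gives $\int f_1(k_1)f_2(k_2)f_3(P-k_1-k_2)\,dk_1dk_2\leq\prod\|f_j\|_{3/2}$. So the integral of the last product over $\{T\leq\rho^2\}$ is at most $C\rho^{2-m/2}$. Since $m/4>1/5$, we can sum over the shells $4^lE_I\leq T<4^{l+1}E_I$, $l\geq0$. The two remaining integrations then yield at most $CE_I^{-m/4}\prod_{j\in J\setminus I}|k_j|^{1/2}$. We conclude by using $\sum_{j\geq4}(k_j^2/E_I)^{1/4}\leq N^{3/4}$.
\end{proof}

Let $\cJ=\binom N3^{1/2}v(x_1,x_2,x_3)^{1/2}$, viewed as a map from symmetric functions to functions $\zeta$ that are symmetric in the first three and in the last $N-3$ variables separately. Then $H_N=T-g\cJ^*\cJ$, and $H_N\geq-\lambda$ holds if and only if $g\|\cJ(T+\lambda)^{-1}\cJ^*\|\leq1$.

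Given $\zeta$, take its Fourier transform in the center of mass of the first three particles and in $x_4,\dots,x_N$. Let $\xi$ be the $L^2(dz)$ norm of the result. Then $\|\xi\|=\|\zeta\|$, and the full Fourier transform of $\sqrt v\,\zeta$ is bounded pointwise by $\xi_I/2\pi$, because $\int v\,dz=1$. The function $\cJ^*\zeta$ is a sum over triples. Separating equal from different triples, we obtain
\begin{equation}\label{BS}
\langle\zeta,\cJ(T+\lambda)^{-1}\cJ^*\zeta\rangle\leq\int\sfb(\lambda+E)\,\xi^2+\cO_\lambda(\xi).
\end{equation}
For $\lambda\leq1$ and $\|\zeta\|=1$, this is at most $c_0\ln(1/\lambda)+C+\Omega_N$. Consequently
\begin{equation}\label{upper}
c_0\ln B_N\leq-\frac1g+\Omega_N+C,
\end{equation}
provided that the right side is negative.

We can now prove part (i) of the theorem. Fix $N$, and let
$$
\mathsf k_N=\sup_{\|\xi\|=1}\Big(\cO_1(\xi)-c_0\int\ln(1+E)\,\xi^2\Big).
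$$
This number is finite by Lemma~\ref{lem:schur}, and it does not involve $v$. We claim that
\begin{equation}\label{limit}
\|\cJ(T+\lambda)^{-1}\cJ^*\|=\sfb(\lambda)+\mathsf k_N+o(1)\qquad\text{as }\lambda\to0 .
\end{equation}
For the upper bound, rescale the momenta in \eqref{BS} by $\sqrt\lambda$. For any fixed $E_0$, monotonicity and \eqref{b} give
$$
\sfb(\lambda(1+E))\leq\sfb(\lambda)-c_0\ln(1+\min(E,E_0))+o(1).
$$
The supremum with the truncated logarithm tends to $\mathsf k_N$ as $E_0\to\infty$. Indeed, $\cO_1$ is bounded, so an approximate maximizer has mass $O(1/\ln E_0)$ in $\{E>E_0\}$, and this part can be removed.

For the lower bound, take $\zeta$ to be $\sqrt v$ times the dilation by $\sqrt\lambda$ of a fixed $\xi$ of compact support. The first term in \eqref{BS} is then attained up to $o(1)$, by the remark after \eqref{b}. So is the second, by dominated convergence, since the Fourier transform of $v$ is continuous and largest in modulus at the origin. This proves \eqref{limit}.

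At $\lambda=B_N$ the left side of \eqref{limit} equals $1/g=\sfb(B_3)$. Since $B_N\to0$ as $g\to0$, we conclude from \eqref{b} that $c_0\ln(B_N/B_3)\to\mathsf k_N$. This is (i).

For part (ii) it remains to bound $\Omega_N$. From now on let
$$
\eta=e^{-2L},\qquad L=N^{3/4},\qquad\mu_n=\sup_\Psi\frac{\sw(\Psi)}{\st(\Psi)},
$$
where the supremum is over functions of $n$ variables. We claim that
\begin{equation}\label{red}
\Omega_N\leq\frac{(N-1)(N-2)}6\,\mu_N+CN^{3/4}.
\end{equation}
Take $0\leq\chi\in C_0^\infty(0,1)$ with $\int\chi^2=1$, and put $\xi^s=\chi(L^{-1}\ln E-s)\xi$. Then $\int\|\xi^s\|^2ds=\|\xi\|^2$. Since $\ln^2(E_I/E_J)\leq C\Theta_{IJ}$, Lemma~\ref{lem:schur} shows that
$$
\int\cO_0(\xi^s)\,ds\geq\cO_0(\xi)-CN^{9/4}L^{-2}\|\xi\|^2 .
$$
Hence there is a normalized $\xi$ with $\cO_0(\xi)\geq\Omega_N-CN^{3/4}$ which, after a dilation, is supported in $e^L\leq E\leq e^{2L}$. Let $\mathsf T=\sum_j\varepsilon(k_j)$. On the support of $\xi_I\xi_J$,
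$$
1-T/\mathsf T\leq\min\{1,N/T+\eta^2T\}\leq\big(Ne^{-L}+e^{-L/5}\big)\Theta_{IJ}.
$$
By Lemma~\ref{lem:schur} we may therefore replace $T$ by $\mathsf T$ in $\cO_0(\xi)$, with an error $o(1)$. Adding the non-negative term $J=I$, we obtain $\|\mathsf T^{-1/2}A^*\xi\|^2$, where $A=\binom N3^{1/2}\tau_0$ on symmetric functions. This is at most $\|A\mathsf T^{-1/2}\|^2=\binom N3\mu_N/N$, which proves \eqref{red}.

\step{Step 5: Conditioning.}
We next establish the following bound.

\begin{Lemma}\label{lem:mu}
As $N\to\infty$, we have $\mu_N\leq\dfrac4{\pi^2}\Big(1+\dfrac{\beta+o(1)}N\Big)$.
\end{Lemma}

Given this lemma, \eqref{red} and Lemma~\ref{lem:value} yield $\Omega_N\leq\frac2{3\pi^2}(N^2+\vartheta N)+o(N)$. Since $\vartheta'>\vartheta$, the bound \eqref{upper} applies for large $N$. Together with \eqref{gs}, \eqref{lower} and \eqref{B3} it gives \eqref{main}, because $\delta$ in Step 3 is arbitrary and $2/(3\pi^2c_0)=8/(\sqrt3\pi)$. All errors are uniform in $g$. It thus remains to prove Lemmas~\ref{lem:mu} and~\ref{lem:value}.

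\begin{proof}[Proof of Lemma~\ref{lem:mu}]
Fix $0<\delta<\frac16$ and let $N^{5/6}\leq n\leq N$. Below, $o(1)$ refers to $N\to\infty$ at fixed $\delta$ and is uniform in $n$. Note that $\Lambda=o(n)$ and $n\eta^2=o(1)$. Put
$$
\alpha_n=\big[\tfrac{\pi^2}4\mu_n-1\big]_+,\qquad q=\lfloor\delta n\rfloor,\qquad n'=n-3q\geq n/2 .
$$
We shall show that
\begin{equation}\label{rec}
\alpha_n\leq\frac{\beta+C\delta}{n}+o(1)\,\alpha_{n'} .
\end{equation}
This suffices. Starting from $n=N$, the inequality can be iterated $\lfloor\frac16\log_2N\rfloor$ times, and $\alpha_n\leq C$ throughout by Lemma~\ref{lem:trace}. The last term of the iteration is $o(1/N)$, and the other terms add up to at most $(\beta+C\delta+o(1))/N$. We then let $\delta\to0$.

To prove \eqref{rec}, we may assume that $\alpha_n>0$. Choose a normalized $\Psi$ with $\sw(\Psi)\geq(\mu_n-n^{-2})t$, where $t=\st(\Psi)$. Choose also three disjoint sets $\cG_1,\cG_2,\cG_3$ of $q$ particles each, not containing $1,2,3$.

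\smallskip
(a) {\it Condensation.} Let $Y$ consist of the momenta of the particles in $\cG_1$ and the positions of those in $\cG_2$. In this mixed representation the squared modulus of $\Psi$ is a probability density, and we write $\E$ for expectation. Let $\Psi_Y$ be the normalized wave function of the other particles at fixed $Y$. It is symmetric. Let $\gamma_Y$ and $\rho_Y$ be its one-particle density matrix and density, normalized to one. Then $\E\,\st(\Psi_Y)=t$ and $\E\,\sw(\Psi_Y)=\sw(\Psi)$.

Let $\Sigma$ and $r$ be as in Lemma~\ref{lem:trace}, with $\cG=\cG_1$. Let $w$ be a smooth even probability density on $[-1,1]$, and put $w_r=r^{-1}w(\cdot/r)$ and $w_j(x)=w_r(x-x_j)$. By Lemma~\ref{lem:trace},
$$
\mathcal I:=\E\int w_1w_2w_3\,dx=\int w^{\otimes3}(y)\,\|\tau_{ry}\Psi\|^2dy=\sw(\Psi)+o(t).
$$
Consider the smoothed empirical density $\bar\rho=q^{-1}\sum_{j\in\cG_2}w_j$, which is a function of $Y$. By symmetry,
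\begin{align*}
\E\int(w_r*\rho_Y)\,\bar\rho^{\,2}&\geq(1-q^{-1})\,\mathcal I,\\
\E\int\bar\rho^{\,3}&\leq\mathcal I+\frac3q\,\E\int w_1^2w_2+\frac1{q^2}\,\E\int w_1^3 .
\end{align*}
We have $\E\int w_1^3\leq C\,\E\Sigma=Cqt$. Moreover $\int w_1^2w_2\leq C\Sigma^{1/2}(w_r*w_r)(x_1-x_2)$. Using $\|f\|_\infty^2\leq\|f\|\|f'\|$ in the variable $x_1$, we see that the expectation of this is at most $C(\E\Sigma)^{1/2}t^{1/2}=C\sqrt q\,t$. H\"older's inequality now gives
$$
(1-q^{-1})\,\mathcal I\leq\Big(\E\int\rho_Y^3\Big)^{1/3}\big(\mathcal I+o(t)\big)^{2/3}.
$$
As $\mathcal I$ is comparable to $t$, it follows that $\E\int\rho_Y^3\geq(4/\pi^2-o(1))t$.

On the other hand, \eqref{nagy} and the inequality $\|(\sqrt{\rho_Y})'\|^2\leq\tr p^2\gamma_Y$ of \cite{HO} show that
\begin{equation}\label{chain}
\frac{\pi^2}4\int\rho_Y^3\leq\tr p^2\gamma_Y\leq\st(\Psi_Y)\qquad\text{for almost every }Y.
\end{equation}
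So there is a set of \emph{good} $Y$ on which the three quantities in \eqref{chain} agree up to a factor $1+o(1)$, and which satisfies $\E[1_{\rm good}\,\st(\Psi_Y)]=(1-o(1))t$. For good $Y$, define $\ell$ by $\ell^{-2}=8\tr p^2\gamma_Y$. Since $\st(\Psi_Y)\geq1+\tr p^2\gamma_Y+\eta^2(\tr p^2\gamma_Y)^2$, we have
\begin{equation}\label{ell}
\ell=o(1),\qquad\eta/\ell=o(1),\qquad\E\big[1_{\rm good}\,\ell^{-2}\big]=(8+o(1))\,t .
\end{equation}

By a \emph{frame} we mean a coordinate $(x-x_0)/\ell$ on the line. By the compactness statement after \eqref{nagy}, we can choose $x_0=x_0(Y)$ measurably so that, in the corresponding frame, $\sqrt{\rho_Y}$ is within $o(1)$ of $u$ in $H^1$. In this frame
$$
\tr L_-\gamma_Y=\tfrac18+\tfrac14-\tfrac34\int\rho_Y\sech^2x=o(1).
$$
The spectral gap of $L_-$ then implies that $\langle u,\gamma_Yu\rangle=1-o(1)$.

\smallskip
(b) {\it Fixing the position and the size.} Given a good $Y$, condition also on the positions $Y'$ of the particles in $\cG_3$. This leaves normalized functions $\Psi_{YY'}$ of $n'$ variables. In the frame just chosen, let $f^0=(f_1^0,f_2^0)$ and $s=q^{-1}\sum_{j\in\cG_3}f^0(x_j)$. By symmetry of $\Psi_Y$,
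\begin{equation}\label{var}
\E\big[\|\mathsf F\Psi_{YY'}\|^2\,\big|\,Y\big]\leq\frac Cq,\qquad\mathsf F=\frac1{n'}\sum_{i=1}^{n'}\big(f^0(x_i)-s\big).
\end{equation}
By (a), the two-particle density matrix of $\Psi_Y$ is within $o(1)$ of the projection onto $u\otimes u$. Hence $\E[|s|^2\,|\,Y]=o(1)$.

Consider the mean of $f^0$ with respect to a translate and dilate of $u^2$. At $u^2$ itself, this map from $\R^2$ to $\R^2$ has an invertible derivative, by the computation of the matrix in Step 1. So, with conditional probability $1-o(1)$, we can change the frame by $o(1)$ in such a way that
$$
\mathsf F=\frac1{n'}\sum_if(x_i),\qquad\int fu^2=0,\qquad\|f-f^0\|_\infty=o(1)
$$
in the new frame. The operator $\cN$ will refer to the new frame, and we denote its scale again by $\ell$. The bounds \eqref{ell} remain valid. Moreover, again with conditional probability $1-o(1)$, the expectation of $\cN$ in $\Psi_{YY'}$ is $o(n)$. We call $(Y,Y')$ good if all of this holds.

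Choose $M=o(n)$ such that $\sqrt n=o(M)$ and such that these expectations are $o(M)$. Let $\chi_1,\chi_2$ be smooth, with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[0,\frac12]$ and $\chi_1=0$ on $[1,\infty)$. For good $(Y,Y')$, split $\Psi_{YY'}$ into $\Phi^j=\chi_j(\cN/M)\Psi_{YY'}$, $j=1,2$. Then $\|\Phi^1\|=1-o(1)$.

The forms $\st$, $\sw$ and $\|\mathsf F\cdot\|^2$ are non-negative and change $\cN$ by at most three. The error made in splitting any of them is therefore at most $CM^{-2}$ times its part that is diagonal in $\cN$ (see \cite{LS,LNSS}). By \eqref{ell}, the diagonal part of $\st$ is at most $C(\st(\Psi_{YY'})+\ell^{-2})$. The same holds for $\sw$, by Lemma~\ref{lem:trace}, and $\mathsf F$ is bounded. After taking expectations, the errors in $\st$, $\sw$ and $\ell^{-2}\|\mathsf F\cdot\|^2$ are thus $O(t/M^2)=o(t/n)$.

\smallskip
(c) {\it The condensed pieces.} We claim that, for large $N$,
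\begin{equation}\label{local}
\sw(\Phi^1)\leq\frac4{\pi^2}\Big(1+\frac{\beta+2\delta}{n'}\Big)\Big(\st(\Phi^1)+\delta^2\ell^{-2}\|\mathsf F\Phi^1\|^2\Big).
\end{equation}
Pass to the frame. The form $\sw$ scales like $\ell^{-2}$, and $\ell^2\varepsilon(p/\ell)\geq p^2+\eta^2p^4$ since $\ell\leq1$. It is thus enough to show that
\begin{equation}\label{pos}
T+\eta^2\sum_ip_i^4-g_\sigma W+\delta^2n'|\mathsf F|^2\geq0\qquad\text{on }\{\cN\leq M\},
\end{equation}
for $n'$ particles and $\sigma=\beta+\delta$.

Because $\int f_ju^2=0$, we have $n'\mathsf F_j=b^*a(f_ju)+a^*(f_ju)b+d\Gamma(f_j)$. Hence $n'\mathsf F_j^2\geq Q_j^2-o(1)(\cN+1)$ on $\{\cN\leq M\}$. On the Fock space over $u^\perp$ we also have $d\Gamma(p^4)\leq2\sum_ip_i^4+Cn$. By Lemma~\ref{lem:exp}, the left side of \eqref{pos} is therefore at least
$$
\frac\sigma8+\HH+\delta^2(Q_1^2+Q_2^2)-o(1)\big(d\Gamma(1+p^2)+1\big).
$$
We absorb the last term by applying \eqref{coercive} to a fraction $o(1)$ of $\HH+\delta^2(Q_1^2+Q_2^2)$, and we bound the rest from below by $e_B$. The result is at least $\sigma/8+e_B-o(1)=\delta/8-o(1)$. This proves \eqref{pos}, and hence \eqref{local}.

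\smallskip
(d) {\it Summation.} Let $t_1=\E[1_{\rm good}\,\st(\Phi^1)]$. Let $t_2$ be the expectation of $\st$ over all the remaining pieces, namely the $\Phi^2$ and the $\Psi_{YY'}$ for which $(Y,Y')$ is not good. By (b), $t_1+t_2=t+o(t/n)$. Since $\cN\leq M$ on $\Phi^1$, we have $\st(\Phi^1)\geq(\frac18-o(1))\ell^{-2}$. So \eqref{ell} gives $t_1\geq(1-o(1))t$, and therefore $t_2=o(t)$.

We apply \eqref{local} to the pieces $\Phi^1$, and the definition of $\mu_{n'}$ to all the others. By \eqref{ell} and \eqref{var}, the terms containing $\mathsf F$ contribute at most $C\delta^2t/q\leq C\delta t/n$. Altogether,
$$
(1+\alpha_n)\,t\leq\Big(1+\frac{\beta+2\delta}{n'}\Big)t_1+(1+\alpha_{n'})\,t_2+\frac{(C\delta+o(1))\,t}{n}.
$$
This implies \eqref{rec}.
\end{proof}

\step{Step 6: The Bogoliubov energy.}
We finally compute $e_B$, by expressing it through a Fredholm determinant that can be found in closed form.

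\begin{proof}[Proof of Lemma~\ref{lem:value}]
Let $D_\perp$ be the compression of $D$ to $u^\perp$, with its resolvent extended by zero on $u$. For $\omega>0$ put $X_\omega=|U|^{1/2}(D_\perp+i\omega)^{-1}|U|^{1/2}$. Since $L_+\geq0$ on $u^\perp$, we have $\|X_\omega\|\leq1$. We first show that
\begin{equation}\label{det}
e_B=\frac1{2\pi}\int_0^\infty\ln\det(1-X_\omega X_\omega^*)\,d\omega .
\end{equation}

Replace $U$ by $sU$ with $0<s<1$, and $u^\perp$ by a real finite-dimensional subspace of $H^1\cap u^\perp$. Then $\HH$ is a system of harmonic oscillators. Its ground state energy is
$$
\frac12\tr\Big[\big(L_-^{1/2}L_+L_-^{1/2}\big)^{1/2}-D\Big]=\frac1{2\pi}\int_0^\infty\ln\frac{\det(\omega^2+L_-L_+)}{\det(\omega^2+D^2)}\,d\omega,
$$
and the quotient of determinants equals $\det(1-s^2X_\omega X_\omega^*)$, with $X_\omega$ formed on the subspace.

Let the subspaces increase to a dense set in $H^1\cap u^\perp$. The energies converge, since $\pm\HH\leq C(d\Gamma(1+p^2)+1)$. The operators $X_\omega$ converge in Hilbert--Schmidt norm, and they satisfy
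$$
\|X_\omega\|_2^2\leq C\big\||U|^{1/2}(p^2+1+\omega)^{-1}|U|^{1/2}\big\|_2^2\leq C(1+\omega)^{-3/2}
$$
uniformly. Hence the integrals converge as well. Now let $s\to1$. The integral converges monotonically. The energy tends to $e_B$, because it is at least $se_B$ and is an infimum of continuous functions of $s$. This proves \eqref{det}.

Let $D_0=p^2+\frac14$. On $L^2(\R;\mathbb C^2)$ consider
$$
\cM=\begin{pmatrix}D+i\omega&U\\U&D-i\omega\end{pmatrix},\qquad\cM_0=\begin{pmatrix}D_0+i\omega&0\\0&D_0-i\omega\end{pmatrix}.
$$
Write $\kappa=(\frac14+i\omega)^{1/2}=\kappa_1+i\kappa_2$, with $\kappa_1,\kappa_2>0$. We claim that
\begin{equation}\label{evans}
\det(\cM\cM_0^{-1})=\Big|\frac{\kappa-\frac12}{\kappa+\frac12}\Big|^6\,|G(\kappa)|^2\,G(\kappa_1)^2 .
\end{equation}

For $m\in\{\kappa,\bar\kappa\}$, let $e_m$ be the corresponding coordinate vector of $\mathbb C^2$. Let $\psi_m$ be the solution of $\cM\psi=0$ that is asymptotic to $e^{mx}e_m$ at $-\infty$. It is unique, since $\kappa$ and $\bar\kappa$ have the same real part. At $+\infty$ it is asymptotic to $\sum_{n}\mathsf J_{mn}e^{nx}e_n$, where $n\in\{\kappa,\bar\kappa\}$. The Jost--Pais formula \cite{GM} states that $\det(\cM\cM_0^{-1})=\det\mathsf J$. (It follows by writing the kernel of $\cM_0^{-1}$ as a Volterra kernel plus a kernel of rank two.)

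The difference $f$ of the two components of a solution satisfies $(L_+L_-+\omega^2)f=0$. By \eqref{darboux}, $S^3L_+L_-=S^2S^{*2}S^3$, and $S^2S^{*2}=u\partial^2u^{-2}\partial^2u$. Hence $y=uS^3f$ solves
\begin{equation}\label{beam}
(y''\cosh x)''+\omega^2y\cosh x=0 .
\end{equation}
Let $\mathcal Z=\{\pm\kappa,\pm\bar\kappa\}$ and $\Pi(s)=\prod_{j\in\mathcal Z}(s-j)=(s^2-\frac14)^2+\omega^2$. Then \eqref{beam} reads
$$
e^x\,\Pi(\partial+\tfrac12)y+e^{-x}\,\Pi(\partial-\tfrac12)y=0 .
$$
This is a two-term recursion for the coefficients of a series in $e^{2x}$. The solution asymptotic to $e^{(m+1/2)x}$ at $-\infty$ is therefore
$$
e^{(m+1/2)x}\;{}_4F_3\Big(\big\{\tfrac{m-j+1}2\big\}_{j\in\mathcal Z};\ \big\{1+\tfrac{m-j}2\big\}_{j\in\mathcal Z\setminus\{m\}};\ -e^{2x}\Big).
$$
By continuity in $\omega$, it suffices to consider $\kappa_1\notin\mathbb Z$. The connection formula \cite[(16.8.8)]{DLMF} then shows that the coefficient of $e^{(n-1/2)x}$ at $+\infty$ is
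$$
\mathsf C_{mn}=\prod_{j\in\mathcal Z\setminus\{n\}}\frac{\Gamma(\frac{n-j}2)}{\Gamma(\frac{m-j+1}2)}\prod_{j\in\mathcal Z\setminus\{m\}}\frac{\Gamma(1+\frac{m-j}2)}{\Gamma(\frac{n-j+1}2)} .
$$
In each of the products $\mathsf C_{\kappa\kappa}\mathsf C_{\bar\kappa\bar\kappa}$ and $\mathsf C_{\kappa\bar\kappa}\mathsf C_{\bar\kappa\kappa}$, the factors with $j\in\{-\kappa,-\bar\kappa\}$ give $|G(\kappa)|^2G(\kappa_1)^2$. By the reflection formula, the remaining factors give
$$
|G(i\kappa_2)|^2=\coth^2\pi\kappa_2\qquad\text{and}\qquad\pi^{-2}|\Gamma(-i\kappa_2)\Gamma(1+i\kappa_2)|^2=\sinh^{-2}\pi\kappa_2 ,
$$
respectively. Their difference is $1$, so the $2\times2$ determinant of $\mathsf C$ is $|G(\kappa)|^2G(\kappa_1)^2$. Finally, $S^3$ multiplies $e^{mx}$ asymptotically by $(m\pm\frac12)^3$ at $\pm\infty$. This proves \eqref{evans}. In particular, $\cM$ is invertible.

To pass to $u^\perp$, replace $D$ by $D+\nu|u\rangle\langle u|$ and let $\nu\to\infty$. The resolvent converges to that of $D_\perp$ in trace norm. The rank-one perturbation formula gives
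$$
\nu^{-1}\det\big[(D+\nu|u\rangle\langle u|+z)(D_0+z)^{-1}\big]\to d(z),
$$
where
$$
d(z)=\det\big[(D+z)(D_0+z)^{-1}\big]\,\langle u,(D+z)^{-1}u\rangle .
$$
For large $\nu$ we have $D+\nu|u\rangle\langle u|\geq c$. By Hurwitz's theorem, $d$ is thus analytic and free of zeros on $\re z\geq0$.

In the same way, $\det(\cM\cM_0^{-1})$ is multiplied asymptotically by $\nu^2$ times the determinant of the compression of $\cM^{-1}$ to $u\otimes\mathbb C^2$. This determinant is $\omega^{-2}$. Indeed, a real orthogonal change of basis turns $\cM$ into the complex symmetric operator $\big(\begin{smallmatrix}L_+&i\omega\\i\omega&L_-\end{smallmatrix}\big)$, whose inverse maps $(u,0)$ to $(0,u/i\omega)$. We conclude that
$$
\det(1-X_\omega X_\omega^*)=\frac{\det(\cM\cM_0^{-1})}{\omega^2|d(i\omega)|^2}.
$$

Inserting \eqref{evans}, we can write
\begin{equation}\label{split}
\ln\det(1-X_\omega X_\omega^*)=2\re\Xi(i\omega)+2\ln G(\kappa_1)-\re\frac1\kappa .
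\end{equation}
Here, with $\kappa=(\frac14+z)^{1/2}$,
$$
\Xi(z)=3\ln\frac{\kappa-\frac12}{\kappa+\frac12}+\ln G(\kappa)-\ln\big(z\,d(z)\big)+\frac1{2\kappa},
$$
and the logarithms vanish at infinity. The function $\Xi$ is analytic in the right half plane. On the boundary it has only a logarithmic singularity at $z=0$.

Since $\int(D-D_0)\,dx=-\frac92$ and $\langle u,Du\rangle=-\frac34$, perturbation theory gives
$$
\ln\big(z\,d(z)\big)=-\frac9{4\kappa}+\frac3{4z}+O(|z|^{-3/2}).
$$
The terms of order $1/\kappa$ in $\Xi$ cancel, because $-3+\frac14+\frac94+\frac12=0$. Hence $\Xi(z)+\frac34(z+1)^{-1}=O(|z|^{-3/2})$, and Cauchy's theorem yields $\int_0^\infty\re\Xi(i\omega)\,d\omega=-3\pi/8$.

In the other two terms of \eqref{split} we substitute $\kappa_1=\frac12\cosh s$ and $\kappa_2=\frac12\sinh s$. Then $d\omega=\frac12\cosh2s\,ds$ and $|\kappa|^2=\frac14\cosh2s$. By \eqref{det} and \eqref{theta},
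$$
e_B=-\frac38+\frac1{2\pi}\int_0^\infty\Big(\cosh2s\,\ln G\big(\tfrac12\cosh s\big)-\cosh s\Big)ds=-\frac{3+\vartheta}8 .
$$
This proves Lemma~\ref{lem:value}, and with it Theorem~\ref{thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} F.G.S.L. Brand\~ao, A.W. Harrow, {\it Quantum de Finetti theorems under local measurements with applications}, Commun. Math. Phys. {\bf 353}, 469--506 (2017).

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, {\it Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. {\bf 39}, 1070--1111 (2007).

\bibitem{DFT} G.F. Dell'Antonio, R. Figari, A. Teta, {\it Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 60}, 253--290 (1994).

\bibitem{FS} R.L. Frank, R. Seiringer, {\it Large particle number asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669.

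\bibitem{GM} F. Gesztesy, K.A. Makarov, {\it (Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited}, Integral Equations Operator Theory {\bf 47}, 457--497 (2003).

\bibitem{HP} R.L. Hall, H.R. Post, {\it Many-particle systems: IV. Short-range interactions}, Proc. Phys. Soc. {\bf 90}, 381--396 (1967).

\bibitem{HS} H.-W. Hammer, D.T. Son, {\it Universal properties of two-dimensional boson droplets}, Phys. Rev. Lett. {\bf 93}, 250408 (2004).

\bibitem{HO} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, {\it ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A {\bf 16}, 1782--1785 (1977).

\bibitem{LL} J.-M. L\'evy-Leblond, {\it Nonsaturation of gravitational forces}, J. Math. Phys. {\bf 10}, 806--812 (1969).

\bibitem{LNSS} M. Lewin, P.T. Nam, S. Serfaty, J.P. Solovej, {\it Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. {\bf 68}, 413--471 (2015).

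\bibitem{LW} X.-M. Li, T.-C. Wang, {\it Near-optimal bounds for the critical 2d SHF and the delta-Bose gas}, arXiv:2611.03191.

\bibitem{LS} E.H. Lieb, J.P. Solovej, {\it Ground state energy of the one-component charged Bose gas}, Commun. Math. Phys. {\bf 217}, 127--163 (2001).

\bibitem{Li} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 109--145 and 223--283 (1984).

\bibitem{N} B. Sz.-Nagy, {\it \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) {\bf 10}, 64--74 (1941).

\bibitem{NNS} P.T. Nam, M. Napi\'orkowski, J.P. Solovej, {\it Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations}, J. Funct. Anal. {\bf 270}, 4340--4368 (2016).

\bibitem{NR} D.-T. Nguyen, J. Ricaud, {\it On one-dimensional Bose gases with two-body and (critical) attractive three-body interactions}, SIAM J. Math. Anal. {\bf 56} (2024).

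\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Chapter 16.

\bibitem{P} D.S. Petrov, {\it Beyond-mean-field analysis of the Townes soliton and its breathing mode}, arXiv:2412.17078.

\bibitem{S} R. Seiringer, {\it Absence of bound states implies non-negativity of the scattering length}, J. Spectr. Theory {\bf 2}, 321--328 (2012).

\bibitem{SN} Y. Sekino, Y. Nishida, {\it Quantum droplet of one-dimensional bosons with a three-body attraction}, Phys. Rev. A {\bf 97}, 011602(R) (2018).

\bibitem{Si} B. Simon, {\it The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Phys. {\bf 97}, 279--288 (1976).

\end{thebibliography}

\end{document}
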